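\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definiz}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\meanc}{\vec{H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A variational proof of Ghigi's theorems\\ on Cayley submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 4-dimensional submanifold of a K\"ahler fourfold is Cayley, in the sense of Ghigi, if the K\"ahler form is self-dual on it. We give a short proof of his results that a connected minimal Cayley submanifold is
(a) calibrated by a parallel Cayley form, when the fourfold is Calabi--Yau;
(b) complex or Lagrangian, when the fourfold is K\"ahler--Einstein and not Ricci-flat.
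The moving frame computation of the original proof is replaced by one application of the first variation formula, with a Cayley form that need not be closed.
\end{abstract}

\section{Introduction}

Let $(M,J,g)$ be a K\"ahler manifold of complex dimension 4, with K\"ahler form $\omega=g(J\cdot,\cdot)$. Each normalized\footnote{That is, $|\Omega(u_1,\dots,u_4)|=1$ for every unitary basis $u_1,\dots,u_4$.} $(4,0)$-form $\Omega$ determines a \emph{Cayley form}
\[
\Phi_\Omega=\Re\Omega+\frac{\omega^2}{2}.
\]
We say that $M$ is Calabi--Yau if $\Omega$ can be chosen parallel on $M$. Then $\Phi_\Omega$ is one of the calibrations of Harvey and Lawson \cite{hl}. It \emph{calibrates} an oriented 4-dimensional submanifold $N$ if it restricts to the volume form of $N$.

Ghigi \cite{gh} calls $N$ \emph{Cayley} when $\omega|_N$ is self-dual, or equivalently when the two K\"ahler angles of $N$ agree. This condition does not involve $\Omega$ and does not force minimality. Our purpose is to give a simpler proof of his two theorems. Submanifolds are smooth and may be immersed, and neither $M$ nor $N$ is assumed compact or complete.

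\begin{teo}\label{I}
A connected Cayley submanifold of a Calabi--Yau fourfold is minimal if and only if it is calibrated by $\Phi_\Omega$ for some parallel normalized $(4,0)$-form $\Omega$.
\end{teo}

\begin{teo}\label{II}
In a K\"ahler--Einstein fourfold whose scalar curvature is not zero, every connected minimal Cayley submanifold is complex or Lagrangian.
\end{teo}

Connectedness is tacit in the statement of Theorem \ref{I} in \cite{gh}. It is necessary, as one sees from two parallel Lagrangian planes in $\C^4$ with opposite orientations.

Theorem \ref{II} was proved independently by Salavessa and Valli \cite{sv}, by a Bochner technique. Ghigi deduces both theorems from a formula linking the mean curvature to the Ricci form (Theorem \ref{III} below), and Salavessa \cite{s} follows his computation to extend the formula to other dimensions. That computation starts from the canonical form of a 4-plane under $U(4)$, constructs an adapted frame of $N$ and a unitary frame of $M$, and differentiates them. The outcome is then identified with the mean curvature by means of symmetries of the second fundamental form and the coclosedness of $\omega|_N$.

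None of these steps is needed here. Near a non-complex point of $N$ we adjust the phase of $\Omega$ so that $\Phi_\Omega$ restricts to the volume form of $N$. The first variation formula then reads the mean curvature off $d\Phi_\Omega$. Since $\omega^2$ is closed, it disappears from $d\Phi_\Omega$, and a single contraction finishes the calculation.

The ingredients are known, and only their combination is offered as new. Lemma \ref{ineq} is the Cayley inequality of \cite{hl}, with the equality case as in \cite{gh}. Lemma \ref{var} is due to L\^e \cite[Lemma 2.1]{le}, who used it to compute the mean curvature of Lagrangian submanifolds (see also \cite[\S 3.1]{ls}). Hers is the closest earlier argument. Both lemmas are proved below. A related comparison, between the volume and Borrelli's $J$-volume \cite{bo} at a Lagrangian submanifold, is used by Lotay and Pacini \cite{lp}. The mean curvature of submanifolds calibrated by a general non-closed Cayley form is studied by Ball and Madnick \cite{bm}. The deductions in Section 4 follow \cite{gh}, apart from an added paragraph about complex points in Theorem \ref{I}.

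\section{Linear algebra of Cayley planes in $\C^4$}

Give $\C^4$ its standard $J$, $g$ and $\omega$, and let $h=g-\I\omega$ be the Hermitian product. We identify an oriented real 4-plane $\xi$ with its unit 4-vector.

\begin{definiz}
The plane $\xi$ is \emph{Cayley} if the 2-form $\omega|_\xi$ is self-dual.
\end{definiz}

\begin{lemma}\label{ineq}
Let $\Omega$ be a normalized $(4,0)$-form. Every oriented 4-plane $\xi$ satisfies
\[
|\Omega(\xi)|+\tfrac12\,\omega^2(\xi)\le 1,
\]
with equality if and only if $\xi$ is Cayley. In that case $\frac12\omega^2(\xi)=\lambda^2$ for some $\lambda\in[0,1]$. Moreover $\lambda=0$ exactly when $\xi$ is Lagrangian, and $\lambda=1$ exactly when $\xi$ is complex.
\end{lemma}

\begin{proof}
By the normal form of a skew-symmetric matrix, $\xi$ has a positive orthonormal basis $e_1,\dots,e_4$ in which $\omega|_\xi=a\,e^{12}+b\,e^{34}$. Here $a=g(Je_1,e_2)$ and $b=g(Je_3,e_4)$ lie in $[-1,1]$. We have $\frac12\omega^2(\xi)=ab\le1$, and $\xi$ is Cayley if and only if $a=b$.

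Let $A$ be the complex matrix whose rows are the $e_j$. Then $|\Omega(\xi)|=|\det A|$, and $AA^*=\bigl(h(e_j,e_k)\bigr)$ consists of two $2\times2$ diagonal blocks. Hence
\[
|\Omega(\xi)|^2=(1-a^2)(1-b^2)=(1-ab)^2-(a-b)^2 .
\]
This gives the inequality and its equality case. If $a=b$, put $\lambda=|a|$. Then $\lambda=0$ means $\omega|_\xi=0$. The projection of each unit vector $Je_j$ to $\xi$ has length $\lambda$, so $\lambda=1$ means $J\xi=\xi$.
\end{proof}

\section{Mean curvature of Cayley submanifolds in K\"ahler manifolds}

Let $N$ be an oriented 4-dimensional submanifold of a K\"ahler fourfold $M$. We write $\vol$ for its volume form, $\meanc$ for the trace of its second fundamental form, and $\beta|_N$ for the pull-back of a form $\beta$. The Levi-Civita connection of $M$ is $\nabla$, and $\rho=\Ric(J\cdot,\cdot)$ is the Ricci form. Recall that the connection induced by $\nabla$ on the canonical bundle $K_M$ has curvature $\I\rho$.

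\begin{definiz}
The submanifold $N$ is \emph{Cayley} if all its tangent planes are Cayley.
\end{definiz}

For such an $N$, Lemma \ref{ineq} gives a smooth function $\lambda^2:N\to[0,1]$ with $\frac12\omega^2|_N=\lambda^2\vol$. Let $N_r=\{\lambda<1\}$ be the open set of non-complex points. By the same lemma, at each $x\in N_r$ there is exactly one normalized $(4,0)$-form $\Omega_N$ on $T_xM$ such that
\begin{equation}\label{phase}
\Omega_N(T_xN)=1-\lambda^2(x).
\end{equation}

\begin{lemma}[L\^e]\label{var}
Let $\Phi$ be a real 4-form, not necessarily closed, on an open set $U\subset M$. Suppose that $\Phi(\xi)\le1$ for all oriented tangent 4-planes $\xi$. If $N\subset U$ and $\Phi|_N=\vol$, then for every vector $V$ tangent to $M$ at a point of $N$,
\[
(\iota_V\,d\Phi)|_N=-g(\meanc,V)\vol .
\]
\end{lemma}

\begin{proof}
The claim is local, so we may assume that $N$ has finite volume and is properly embedded in $U$. Let $V$ be a vector field with compact support in $U$, and let $\varphi_t$ be its flow. The function
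\[
t\longmapsto\Vol(\varphi_t(N))-\int_N\varphi_t^*\Phi
\]
is non-negative and vanishes at $t=0$, so its derivative there is zero. By the first variation formula, Cartan's formula and Stokes' theorem, this says
\[
\int_N\bigl(g(\meanc,V)\vol+\iota_V\,d\Phi\bigr)=0 .
\]
Replacing $V$ by $fV$, with $f$ an arbitrary smooth function, shows that the integrand vanishes.
\end{proof}

\begin{teo}\label{III}
Let $N$ be Cayley, and define a 1-form on $N_r$ by
\[
\gamma(X)=\frac{\omega(\meanc,X)}{1-\lambda^2}.
\]
Then $\Omega_N$ is a smooth section of $K_M$ along $N_r$, and
\begin{equation}\label{main}
\nabla\Omega_N=\I\gamma\otimes\Omega_N,\qquad d\gamma=\rho|_{N_r}.
\end{equation}
\end{teo}

\begin{proof}
We work near a point of $N_r$. Take any smooth normalized $(4,0)$-form $\Omega'$ on a neighbourhood of that point in $M$. The function $x\mapsto\Omega'(T_xN)$ has modulus $1-\lambda^2>0$, so locally it has a smooth argument $\theta$. Extend $\theta$ smoothly off $N$ and put $\Omega=e^{-\I\theta}\Omega'$. Then $\Omega$ is a smooth normalized extension of $\Omega_N$.

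As $\Omega$ is a section of $K_M$ of constant length, $\nabla\Omega=\I\alpha\otimes\Omega$ for a real 1-form $\alpha$. Since $K_M$ has curvature $\I\rho$ and $\nabla$ is torsion-free,
\[
d\alpha=\rho,\qquad d\Omega=\I\alpha\wedge\Omega .
\]
It therefore suffices to prove that $\alpha|_N=\gamma$.

Let $X$ be tangent to $N$. Since $\iota_{JX}\Omega=\I\iota_X\Omega$,
\[
\iota_{JX}\,d\Omega=\I\alpha(JX)\,\Omega+\alpha\wedge\iota_X\Omega .
\]
Restrict this to $N$. The first term is imaginary, by \eqref{phase}. The second equals $\alpha(X)\,\Omega|_N$, because the 5-form $\alpha\wedge\Omega$ vanishes on $N$. Now $d\Phi_\Omega=\Re d\Omega$, so taking real parts gives
\[
(\iota_{JX}\,d\Phi_\Omega)|_N=(1-\lambda^2)\,\alpha(X)\vol .
\]
On the other hand $\Phi_\Omega(\xi)\le1$ for all $\xi$ by Lemma \ref{ineq}, and $\Phi_\Omega|_N=\vol$ by \eqref{phase}. By Lemma \ref{var}, the left-hand side is $-g(\meanc,JX)\vol=\omega(\meanc,X)\vol$. Thus $\alpha(X)=\gamma(X)$.
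\end{proof}

The 1-form called $\gamma$ in \cite{gh} is the negative of ours. With our convention for $\rho$ the sign is the one in \eqref{main}, which agrees with the Lagrangian case as stated in \cite{lp}. The sign plays no role in what follows.

\section{The minimal case in K\"ahler--Einstein manifolds}

If $N$ is Cayley and minimal, then $\gamma=0$. So \eqref{main} says that $\Omega_N$ is parallel along $N_r$ and that $\rho|_{N_r}=0$. The first fact gives Theorem \ref{I} and the second gives Theorem \ref{II}.

\begin{proof}[Proof of Theorem \ref{I}]
Suppose that $\Omega$ is parallel and $\Phi_\Omega$ calibrates $N$. Then $d\Phi_\Omega=0$, and Lemma \ref{var} gives $\meanc=0$. (Such an $N$ is automatically Cayley, by the equality case of Lemma \ref{ineq}.)

Conversely, let $N$ be Cayley and minimal, and let $\Omega_0$ be a parallel normalized $(4,0)$-form. If $N_r$ is empty, then $\Omega_0|_N=0$ and $\frac12\omega^2|_N=\vol$, so $\Phi_{\Omega_0}$ calibrates $N$. Otherwise let $W$ be a component of $N_r$. Both $\Omega_N$ and $\Omega_0$ are parallel along $W$, so there $\Omega_N$ coincides with $\Omega=e^{\I\theta}\Omega_0$ for a constant $\theta$. By \eqref{phase}, $\Phi_\Omega(T_xN)=1$ for all $x\in W$.

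It remains to carry this identity across the complex points, where $\Omega_N$ is undefined. This step is also required by the argument of \cite{gh}, although it is not discussed there. We use the classical fact that a smooth solution of a real analytic, possibly non-linear, elliptic system is real analytic \cite{mo}. In holomorphic coordinates $\Omega=f\,dz^1\wedge\dots\wedge dz^4$, with $f$ holomorphic because $d\Omega=0$. If we write $\omega=\frac{\sqrt{-1}}{2}\partial\bar\partial\psi$ locally, the normalization of $\Omega$ is the elliptic equation $\det(\psi_{j\bar k})=|f|^2$. Hence $g$ and $\Phi_\Omega$ are analytic. Next, $N$ is locally the graph of a solution of the minimal surface system for $g$, which is elliptic and analytic. So $N$ is analytic too. The function $x\mapsto\Phi_\Omega(T_xN)$ is therefore analytic on the connected manifold $N$. It equals 1 on the open set $W$, hence everywhere.
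\end{proof}

\begin{proof}[Proof of Theorem \ref{II}]
Here $\rho$ is a non-zero multiple of $\omega$, so $\rho|_{N_r}=0$ means that $\lambda=0$ on $N_r$. Thus the continuous function $\lambda^2$ takes only the values 0 and 1 on $N$. As $N$ is connected, either $\lambda\equiv0$ and $N$ is Lagrangian, or $\lambda\equiv1$ and $N$ is complex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bm} G. Ball and J. Madnick, \emph{The mean curvature of first-order submanifolds in exceptional geometries with torsion}, arXiv:1909.08119.

\bibitem{bo} V. Borrelli, \emph{Maslov form and $J$-volume of totally real immersions}, J. Geom. Phys. 25 (1998), 271--290.

\bibitem{gh} A. Ghigi, \emph{A generalization of Cayley submanifolds}, arXiv:math/0002065.

\bibitem{hl} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{le} H. V. L\^e, \emph{Minimal $\Phi$-Lagrangian surfaces in almost Hermitian manifolds}, Mat. Sb. 180 (1989); English translation in Math. USSR-Sb. 67 (1990).

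\bibitem{ls} H. V. L\^e and L. Schwachh\"ofer, \emph{Lagrangian submanifolds in strict nearly K\"ahler 6-manifolds}, arXiv:1408.6433.

\bibitem{lp} J. D. Lotay and T. Pacini, \emph{From Lagrangian to totally real geometry: coupled flows and calibrations}, arXiv:1404.4227.

\bibitem{mo} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem{s} I. M. C. Salavessa, \emph{On the K\"ahler angles of submanifolds}, Port. Math. 60 (2003), no. 2; arXiv:math/0204349.

\bibitem{sv} I. M. C. Salavessa and G. Valli, \emph{Minimal submanifolds of K\"ahler--Einstein manifolds with equal K\"ahler angles}, Pacific J. Math. 205 (2002), no. 1; arXiv:math/0002050.

\end{thebibliography}

\end{document}
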